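\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\renewcommand{\theenumi}{\alph{enumi}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Full Hilbertianity over complete local domains]
{Full Hilbertianity over Complete Local Domains: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the quotient field of a complete Noetherian local domain of
dimension at least $2$. Bary-Soroker and Paran proved that the perfect
closure of $K$ is fully Hilbertian. We give a short proof of this theorem,
which is the same in all characteristics and applies to $K$ itself. It
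consists of estimating coefficients of power series at an explicit family
of specializations. The Hilbertianity of $K$ is not used, but is proved
along the way.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and let $f\in K[T,Y]$ be irreducible and separable in
$Y$. The Hilbert set $H(f)$ consists of those $a\in K$ for which $f(a,Y)$
is irreducible, and $K$ is Hilbertian if all such sets are infinite. For
the Galois theory of an uncountable field this is too little information.
One also needs the extensions defined by the polynomials $f(a,Y)$ to be
numerous and independent of one another.

To make this precise, put $E=K(T)[Y]/(f)$ and denote by $L$ the algebraic
closure of $K$ in $E$. For all but finitely many $a\in H(f)$, the prime
$T-a$ is inert in $E$, and its residue field $E_a\cong K[Y]/(f(a,Y))$ is a
separable extension of $L$. Following Bary-Soroker and Paran
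\cite[Definition~2.3]{BP}, one calls $K$ \textbf{fully Hilbertian} if for
every $f$ there are $|K|$ such elements $a$ whose fields $E_a$ are linearly
disjoint over $L$.

\subsection{Complete local domains}
The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{thm:main}
Let $R$ be a complete Noetherian local domain with $\dim R\geq 2$, and let
$K=\Quot(R)$. Then every purely inseparable extension of $K$ is fully
Hilbertian. In particular, this holds for $K$ and for its perfect closure
$K_{ins}$.
\end{theorem}

For $K_{ins}$ this is \cite[Theorem~1.7]{BP}. The case of $K$ itself, in
positive characteristic, is left open in the 2009 version of that paper.
We claim no priority for that case over later treatments; our contribution
is the proof. As in \cite{BP}, the theorem has a Galois theoretic
consequence.

\begin{corollary}\label{cor:semifree}
For $K$ as above, the absolute Galois group $\Gal(K)$ is semi-free of rank
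$|K|$.
\end{corollary}

The corollary is due to Harbater and Stevenson \cite{HS} for power series
in two variables over a field, and to Pop \cite{Pop10} and Paran
\cite{Par10} in general.

The proof in \cite{BP} starts from Weissauer's theorem \cite{Wei} that $K$
is Hilbertian. It also needs the density of Hilbert sets with respect to
finitely many valuations, and a supply of $|K|$ valuations that split in a
given finite extension. By Hurwitz's formula, the geometric Galois group is
generated by inertia groups, and these are shown to specialize to inertia
groups over $K$, with a separate analysis of wild ramification. Two further
theorems are needed to pass from pairwise disjointness to linear
disjointness, and to pass to finite extensions. Pop \cite{Pop10} likewise
specializes ramification over a field already known to be Hilbertian; for
an account of this approach see Jarden \cite[Chapter~12]{Jar}.

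None of these steps occurs below. Beyond basic commutative algebra and
field theory, the proof of Theorem~\ref{thm:main} uses Hensel's lemma,
unique factorization in $A[[X]]$ for a discrete valuation ring $A$, and
Cohen's structure theorem. On the other hand, the earlier method applies to
abstract Hilbertian fields with enough valuations, while ours is specific
to power series.

\subsection{Fields of power series}
Cohen's theorem reduces Theorem~\ref{thm:main} to the next statement.

\begin{theorem}\label{thm:series}
Let $A$ be a discrete valuation ring with quotient field $k$, and let $K_0$
be a field with
\[
k(X)\subseteq K_0\subseteq \Quot(A[[X]]),\qquad |K_0|=|k|.
\]
Then every algebraic extension $K$ of $K_0$ of finite separable degree is
fully Hilbertian.
\end{theorem}

After a change of coordinates, we specialize $T$ to $X/(X+c)$, where
$c\in A$ has large valuation, and expand the roots as power series in $X$.
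Negative powers of $c$ then appear in the coefficients. For instance, in
characteristic $\neq 2$ the polynomial $Y^2-(1+T)$ leads, once the
denominator is cleared, to
\[
\sqrt{(c+X)(c+2X)}=c+\frac32X-\frac1{8c}X^2+\cdots.
\]
The same happens in every proper factor of the specialized polynomial
(Section~\ref{sec:spec}). But if a factor is defined over the splitting
field of other specializations, whose discriminants are prime to the given
one, then the valuations of its coefficients have a lower bound independent
of $c$ (Section~\ref{sec:series}). This one contradiction gives both
irreducibility and linear disjointness.

Several of the ingredients are old. The idea of telling specializations
apart by their ramification comes from \cite{BP,Pop10}.
Lemma~\ref{lem:eis} is Eisenstein's theorem on algebraic power series, with
its usual proof. Proposition~\ref{prop:bound} is an elementary relative of
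Dwork's transfer principle for radii of convergence, cf.\ \cite{DR}, and
plays the part that Minkowski's theorem plays for number fields with
coprime discriminants. Restricting power series roots to a line is familiar
from proofs of Bertini's theorem, cf.\ \cite{Kal}. For the ordinary
Hilbertianity of fields of power series see also \cite{Par12}.

\section{Algebraic power series}\label{sec:series}

In this section and the next, $A$ is a discrete valuation ring with
quotient field $k$, normalized valuation $v$, and uniformizer $\pi$. We put
\[
S=A[[X]],\qquad Q=\Quot(S)\subseteq k((X)).
\]
The ring $S$ is a unique factorization domain, and $\pi$ is one of its
primes. Associated primes are regarded as equal. Discriminants are taken
with respect to $Y$.

\subsection{Eisenstein's lemma}

\begin{lemma}\label{lem:eis}
Let $B$ be a subring of a field $\Omega$, and let
$y=\sum y_jZ^j\in\Omega[[Z]]$ be a root of $H(Z,Y)\in B[[Z]][Y]$. Assume
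that $y_0\in B$ and that $u=\frac{\partial H}{\partial Y}(0,y_0)\neq0$.
Then $u^{2j}y_j\in B$ for all $j$.
\end{lemma}

\begin{proof}
Write $y(u^2Z)=y_0+uw$ with $w\in Z\Omega[[Z]]$, and
$H(Z,y_0+Y)=\sum b_{il}Z^iY^l$ with $b_{il}\in B$. Since $b_{00}=0$ and
$b_{01}=u$, dividing the equation $H(u^2Z,y_0+uw)=0$ by $u^2$ gives
\[
w=-\sum_{2i+l\geq2}b_{il}\,u^{2i+l-2}Z^iw^l.
\]
Every term on the right has $i\geq1$ or $l\geq2$. So each coefficient of
$w$ is a polynomial over $B$ in the preceding ones, and $w\in B[[Z]]$ by
induction.
\end{proof}

We shall apply this to Taylor expansions. For $z\in k[[X]]$ define the
Hasse derivatives $D_jz\in k[[X]]$ by
\[
z(X+Z)=\sum_{j\geq0}(D_jz)Z^j.
\]
Then $D_jS\subseteq S$, and $(D_jz)|_{X=0}$ is the coefficient of $X^j$ in
$z$.

\begin{definition}
A monic polynomial $h\in S[Y]$ is \textbf{admissible} if $h|_{X=0}$ has
$\deg h$ distinct roots in $k$. By Hensel's lemma, $h$ then has $\deg h$
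distinct roots in $k[[X]]$.
\end{definition}

\begin{lemma}\label{lem:der}
Let $B\subseteq k[[X]]$ be the ring generated over $S$ by all the roots of
finitely many admissible polynomials, and let $\delta$ be the product of
their discriminants. Then:
\begin{enumerate}
\item $\delta^{2j}D_jB\subseteq B$ for all $j$.
\item The subring $B[1/\delta]$ of $k[[X]]$ is stable under all $D_j$ and
is integrally closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h(X,Y)$ be one of the polynomials and let $b$ be one of its roots.
Apply Lemma~\ref{lem:eis} with $\Omega=k((X))$, $H=h(X+Z,Y)$, and
$y=b(X+Z)$. The element $u=\frac{\partial h}{\partial Y}(X,b)$ divides
$\delta$ in $B$, so $\delta^{2j}D_jb\in B$. Thus the ring homomorphism
$z\mapsto\sum\delta^{2j}(D_jz)Z^j$ sends $S$ and all the roots into
$B[[Z]]$. This proves (a).

By (a), the homomorphism $z\mapsto z(X+Z)$ sends $B$ into
$B[1/\delta][[Z]]$. It sends $\delta$ to a unit of that ring, so
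$B[1/\delta]$ is stable under the $D_j$.

Finally, let $O$ be an integrally closed domain and let $b$ be integral and
separable over $O$. The integral closure of $O$ in $\Quot(O)(b)$ lies in
$\epsilon^{-1}O[b]$, where $\epsilon$ is the discriminant of the minimal
polynomial of $b$ \cite[Lemma~I.2.9]{Neu}. So $O[b]$ is integrally closed
if $\epsilon$ is a unit. Start with $O=S[1/\delta]$ and adjoin the roots
one at a time. At each step $\epsilon$ divides $\delta$, and (b) follows.
\end{proof}

\subsection{Coprime discriminants}

\begin{proposition}\label{prop:bound}
Let $h,h_1,\ldots,h_r$ be admissible, with $r\geq0$, and let
$N\subseteq k((X))$ be the splitting field of $h_1\cdots h_r$ over $Q$. Let
$\delta$ be the discriminant of $h$, and $\delta'$ the product of the
discriminants of the $h_i$. Assume that $\pi^{s+1}\nmid\delta$, and that no
prime of $S$ other than $\pi$ divides both $\delta$ and $\delta'$. If
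$z=\sum z_jX^j$ is a coefficient of a monic factor of $h$ in $N[Y]$, then
\[
v(z_j)\geq-2sj\qquad\text{for all }j\geq0.
\]
\end{proposition}

\begin{proof}
Let $B$ and $B'$ be the rings generated over $S$ by the roots of $h$ and of
$h_1\cdots h_r$, respectively. Both are integral over $S$, and $z\in B$.
Since also $z\in N=\Quot(B')$, Lemma~\ref{lem:der}(b) gives
$z\in B'[1/\delta']$. Put $w=D_jz$. By Lemma~\ref{lem:der},
\[
\delta^{2j}w\in B\qquad\text{and}\qquad(\delta')^{t}w\in B'
\quad\text{for some }t\geq0.
\]
Let $Y^l+\gamma_1Y^{l-1}+\cdots+\gamma_l$ be the minimal polynomial of $w$
over $Q$. The two displayed elements are integral over $S$, so their
minimal polynomials have coefficients in $S$. That is,
$\delta^{2ji}\gamma_i\in S$ and $(\delta')^{ti}\gamma_i\in S$. The
denominator of $\gamma_i$, in lowest terms, therefore divides both
$\delta^{2ji}$ and $(\delta')^{ti}$, and so it divides $\pi^{2sji}$. Hence
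$\pi^{2sj}w$ is integral over $S$. Setting $X=0$, we find that
$\pi^{2sj}z_j\in k$ is integral over $A$, so it lies in $A$.
\end{proof}

\section{Linearly disjoint specializations}\label{sec:spec}

For $0\neq c\in A$ put
\[
t_c=\frac{X}{X+c}\in Xk[[X]].
\]

\begin{proposition}\label{prop:spec}
Let $g(T,Y)$ be a polynomial over $S[1/\pi]$ that is monic in $Y$, with
discriminant $\Delta(T)$. Assume that
\begin{enumerate}
\item $g$ is irreducible over $k((X))(T)$,
\item all roots of $g(0,Y)$ lie in $S[1/\pi]$, and
\item $\Delta(0)$ is a unit of $S[1/\pi]$ and $\Delta(1)\neq0$.
\end{enumerate}
Then there is $M\geq1$ such that every infinite set
$C\subseteq\pi^MA\smallsetminus\{0\}$ has a subset $C'$ with $|C'|=|C|$ and
the following property. For distinct $c,c_1,\ldots,c_r\in C'$, with
$r\geq0$, the polynomial $g(t_c,Y)$ is separable, and it is irreducible
over the splitting field of $\prod_i g(t_{c_i},Y)$ over $Q$.
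\end{proposition}

\begin{proof}
Write $g=\sum_{i=0}^ng_i(T)Y^{n-i}$ with $g_0=1$, and let $m=\deg_Tg$.
Multiplying the roots of $g$ by a power of $\pi$, we may assume that
$g\in S[T,Y]$. By (b) and (c), $g(0,Y)$ is admissible. So Hensel's lemma
gives $g=\prod_{i=1}^n(Y-y_i)$ with $y_i\in k[[X,T]]$, the constant terms
of the $y_i$ being distinct. For $0\neq c\in A$ put
\[
h_c=\sum_{i=0}^n(X+c)^{mi}g_i(t_c)Y^{n-i}
   =\prod_{i=1}^n\bigl(Y-(X+c)^my_i(X,t_c)\bigr).
\]
The first expression shows that $h_c\in S[Y]$, and the second that $h_c$ is
admissible. Its roots are those of $g(t_c,Y)$ multiplied by
$(X+c)^m\in Q^\times$. It is therefore enough to prove the assertion for
the $h_c$.

\medskip
\noindent\textsc{The discriminants:}
Let $e=mn(n-1)$. Then $\Delta=\sum_{i=0}^e\Delta_iT^i$ with
$\Delta_i\in S$, and the discriminant of $h_c$ is
\[
\delta_c=(X+c)^e\Delta(t_c)=\sum_{i=0}^e\Delta_iX^i(X+c)^{e-i}.
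\]
This is a polynomial in $c$ over $S$, of degree $e$, with leading
coefficient $\Delta(0)$ and constant term $X^e\Delta(1)$. Let $\pi^s$ be
the exact power of $\pi$ that divides $\Delta(1)$. The constant term shows
that
\begin{equation}\label{eq:pi}
\pi^{s+1}\nmid\delta_c\qquad\text{if }v(c)>s.
\end{equation}
If $p\neq\pi$ is a prime of $S$, then $A$ embeds in the domain $S/pS$, and
$p\nmid\Delta(0)$ by (c). Hence
\begin{equation}\label{eq:p}
\text{each prime $p\neq\pi$ divides $\delta_c$ for at most $e$ values of
$c$.}
\end{equation}

\medskip
\noindent\textsc{The factors:}
Let $I$ be a nonempty proper subset of $\{1,\ldots,n\}$. By (a), the
polynomial $\prod_{i\in I}(Y-y_i)$ has a coefficient $\phi\in k[[X,T]]$
that does not lie in $k((X))(T)$. Say $\phi$ is the coefficient of
$Y^{|I|-l}$. Put $d=ml$ and
\[
\psi(X,U)=(1+U)^d\phi\Bigl(X,\frac U{1+U}\Bigr)
=\sum_{a,b\geq0}\psi_{a,b}X^aU^b\in k[[X,U]].
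\]
Since $\phi=(1-T)^d\psi(X,T/(1-T))$, the series $\psi$ is not a polynomial
in $U$. So we may fix $a,b$ with $b>d$ and $\psi_{a,b}\neq0$. Put $j=a+b$.

In the factor of $h_c$ that corresponds to $I$, the coefficient of
$Y^{|I|-l}$ is
\[
z=(X+c)^d\phi(X,t_c)=c^d\psi(X,X/c).
\]
The coefficient of $X^j$ in $z$ is therefore
\[
z_j=\sum_{i=0}^j\psi_{j-i,i}\,c^{d-i}.
\]
This is a fixed Laurent polynomial in $c$, in which the negative power
$c^{d-b}$ occurs. Hence $v(z_j)\to-\infty$ as $v(c)\to\infty$. There are
finitely many sets $I$, and $j$ depends only on $I$. So we can choose $M>s$
such that, for every $I$,
\begin{equation}\label{eq:large}
v(z_j)<-2sj\qquad\text{if }v(c)\geq M.
\end{equation}

\medskip
\noindent\textsc{The choice of $C'$:}
Say that $c,c'\in C$ \emph{clash} if some prime $p\neq\pi$ divides both
$\delta_c$ and $\delta_{c'}$. Each $\delta_c$ has finitely many prime
factors, so by \eqref{eq:p} each $c$ clashes with finitely many $c'$. By
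Zorn's lemma there is a maximal subset $C'\subseteq C$ in which no two
distinct elements clash. Every element of $C$ lies in $C'$ or clashes with
an element of $C'$. As $C$ is infinite, $|C'|=|C|$.

Let $c,c_1,\ldots,c_r\in C'$ be distinct. By \eqref{eq:pi},
Proposition~\ref{prop:bound} applies to $h_c,h_{c_1},\ldots,h_{c_r}$.
Suppose that $h_c$ is reducible over the splitting field $N$ of
$h_{c_1}\cdots h_{c_r}$. Then for some $I$ the corresponding factor lies in
$N[Y]$, so $v(z_j)\geq-2sj$. This contradicts \eqref{eq:large}.
\end{proof}

\section{Complete domains}

It remains to bring an arbitrary polynomial into the form required by
Proposition~\ref{prop:spec}. Finite separable extensions are dealt with by
an affine change of the variable $X$.

\begin{lemma}\label{lem:embed}
Let $A$, $k$, $K_0$ be as in Theorem~\ref{thm:series}, and let $\pi$ be a
uniformizer of $A$. Let $L_1/K_0$ be a finite separable extension and
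$\Sigma\subseteq L_1$ a finite set. Then there are a discrete valuation
ring $A'$ dominating $A$ and a $k$-embedding
$\iota\colon L_1\to\Quot(A'[[X]])$ such that
\[
\iota(k(X))=k(X)\qquad\text{and}\qquad
\iota(\Sigma)\subseteq A'[[X]][1/\pi].
\]
\end{lemma}

\begin{proof}
Let $\hat A$ be the completion of $A$, let $\hat S=\hat A[[X]]$, and let
$\hat Q=\Quot(\hat S)$. A compositum of $\hat Q$ and $L_1$ over $K_0$ has
the form $\hat Q(\theta)$, where the minimal polynomial $h(X,Y)$ of
$\theta$ is separable and lies in $\hat S[Y]$. Choose a nonzero multiple
$\rho\in\hat S$ of the discriminant of $h$ such that
$\rho\Sigma\subseteq\hat S[\theta]$. Distinct zeros $\xi\in\pi A$ of $\rho$
give distinct prime factors $X-\xi$ of $\rho$, so there are finitely many.
Fix $\xi\in\pi A$ with $\rho(\xi)\neq0$.

The polynomial $h(\xi,Y)$ is monic and separable. Adjoin one of its roots
$y_0$ to $\Quot(\hat A)$ to get a field $k'$. The valuation ring $A'$ of
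$k'$ is discrete and contains $y_0$. By Hensel's lemma, $h(\xi+X,Y)$ has a
root $y\in k'[[X]]$ with constant term $y_0$. So the automorphism
$X\mapsto\xi+X$ of $\hat Q$ extends to an embedding
$\hat Q(\theta)\to k'((X))$ with $\theta\mapsto y$. Let $\iota$ be this
embedding followed by the automorphism $X\mapsto\pi^lX$ of $k'((X))$. Then
$\iota(X)=\xi+\pi^lX$, so $\iota(k(X))=k(X)$.

Take $l$ large. Then $\iota(\theta)=y(\pi^lX)\in A'[[X]]$ by
Lemma~\ref{lem:eis}, so $\iota(\hat S[\theta])\subseteq A'[[X]]$. Also
$\iota(\rho)=\rho(\xi+\pi^lX)$ lies in $\rho(\xi)(1+X\hat S)$, so it is a
unit of $A'[[X]][1/\pi]$. The restriction of $\iota$ to $L_1$ is as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Let $f\in K[T,Y]$ be irreducible and separable in $Y$. Let $E=K(T,y)$,
where $f(T,y)=0$, and let $L$ be the algebraic closure of $K$ in $E$. Then
$L/K$ is finite and $E/L$ is regular. The separable closure $L_0$ of $K_0$
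in $L$ is finite over $K_0$, and $L/L_0$ is purely inseparable.

Choose a power $q$ of the characteristic such that $y^q$ is separable over
$L_0(T)$; in characteristic $0$ take $q=1$. Multiply $y^q$ by a nonzero
element of $K_0[T]$ to get an element $\eta$ that is integral over
$K_0[T]$. Since $y$ is separable over $K(T)$, we have $E=K(T,\eta)$. The
minimal polynomial $g\in L_0[T,Y]$ of $\eta$ over $L_0(T)$ is separable, so
it stays irreducible over $L(T)$. As $E/L$ is regular, $g$ is absolutely
irreducible. After an affine change of $T$ over the infinite field $k$, its
discriminant satisfies $\Delta(0)\Delta(1)\neq0$.

Let $L_1$ be the splitting field of $g(0,Y)$ over $L_0$. Let $\Sigma$
consist of the coefficients of $g$, the roots of $g(0,Y)$, and
$\Delta(0)^{-1}$, and take $A'$ and $\iota$ from Lemma~\ref{lem:embed}.
Then $\iota(g)$ satisfies the assumptions of Proposition~\ref{prop:spec}
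over $A'$. Apply that proposition to $C=\pi^MA\smallsetminus\{0\}$, whose
elements have valuation at least $M$ in $A'$, and put
\[
\mathcal A=\{\iota^{-1}(t_c)\mid c\in C'\}\subseteq k(X)\subseteq K_0.
\]
We have $|\mathcal A|=|C|=|k|=|K|$.

For distinct $a_1,\ldots,a_r\in\mathcal A$, consider the finite
$L_0$-algebra
\[
P=L_0[Y_1,\ldots,Y_r]/\bigl(g(a_1,Y_1),\ldots,g(a_r,Y_r)\bigr).
\]
By Proposition~\ref{prop:spec}, the $g(a_i,Y)$ are separable, and $P$
becomes a field when scalars are extended to $\Quot(A'[[X]])$ along
$\iota$. So $P$ is a separable field extension of $L_0$. As $L/L_0$ is
purely inseparable, $P\otimes_{L_0}L$ is a field too. In other words, the
algebras $L[Y]/(g(a,Y))$, for $a\in\mathcal A$, are fields that are
linearly disjoint over $L$.

Finally, $K[T,y]\cong K[T,Y]/(f)$ and $L[T,\eta]\cong L[T,Y]/(g)$ are
finitely generated $K[T]$-algebras, each of which spans $E$ over $K(T)$.
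They therefore become equal when a suitable nonzero $u\in K[T]$ is
inverted. If $u(a)\neq0$, reduction modulo $T-a$ gives
\[
K[Y]/(f(a,Y))\cong L[Y]/(g(a,Y)).
\]
Thus all but finitely many $a\in\mathcal A$ lie in $H(f)$ and satisfy
$E_a\cong L[Y]/(g(a,Y))$ over $L$. Hence $K$ is fully Hilbertian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\dim R=r+2$. By Cohen's structure theorem \cite[Theorem~29.4]{Mat},
$R$ is a finite module over a subring
\[
R_0=W[[X_1,\ldots,X_r,X]],
\]
where $W$ is a complete discrete valuation ring. (If $R$ contains a field,
then $W$ is a ring of power series in one variable over a field.) Let $A$
be the localization of $W[[X_1,\ldots,X_r]]$ at the prime ideal generated
by a uniformizer of $W$. It is a discrete valuation ring. For $k=\Quot(A)$
and $K_0=\Quot(R_0)$ we have $k(X)\subseteq K_0\subseteq\Quot(A[[X]])$. If
$\kappa$ is the residue field of $W$, then $|W|=|\kappa|^{\aleph_0}$, so
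\[
|k|\leq|K_0|=|W|^{\aleph_0}=|W|\leq|k|.
\]
Every purely inseparable extension of $K=\Quot(R)$ has finite separable
degree over $K_0$, so Theorem~\ref{thm:series} applies to it.
\end{proof}

We end with the deduction of the corollary, which follows \cite{BP}.

\begin{proof}[Proof of Corollary~\ref{cor:semifree}]
Let $L/K$ be a finite Galois extension and let
$\alpha\colon G\to\Gal(L/K)$ be a split epimorphism of finite groups with
nontrivial kernel. We have to find $|K|$ solution fields of this embedding
problem that are linearly disjoint over $L$, and to check that $\Gal(K)$
has rank $|K|$.

The quotient field of a domain that is Henselian with respect to a nonzero
ideal is ample \cite[Theorem~1.1]{Pop10}, so $K$ is ample. By
\cite[Main Theorem~A]{Pop96} there is then a Galois extension $E/K(T)$ with
group $G$ such that $E$ is regular over $L$ and $\alpha$ is the restriction
map. Theorem~\ref{thm:main} provides $|K|$ inert primes $T-a$ whose residue
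fields $E_a$ are linearly disjoint over $L$. Reduction identifies $G$ with
$\Gal(E_a/K)$, compatibly with $\alpha$, so these are solution fields.

Taking $L=K$ and $G=\mathbb Z/2\mathbb Z$ shows that the rank of $\Gal(K)$
is at least $|K|$. It is not larger, because $K$ has at most $|K|$ finite
separable extensions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
L.~Bary-Soroker and E.~Paran, \emph{Fully Hilbertian fields}, Israel J.
Math. \textbf{194} (2013), 507--538. All references are to the 2009
version, arXiv:0907.0343.

\bibitem{DR}
B.~Dwork and P.~Robba, \emph{On natural radii of $p$-adic convergence},
Trans. Amer. Math. Soc. \textbf{256} (1979), 199--213.

\bibitem{HS}
D.~Harbater and K.~F. Stevenson, \emph{Local Galois theory in dimension
two}, Adv. Math. \textbf{198} (2005), 623--653; second edition,
arXiv:0907.3082.

\bibitem{Jar}
M.~Jarden, \emph{Algebraic patching}, Springer Monographs in Mathematics,
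Springer, 2011.

\bibitem{Kal}
E.~Kaltofen, \emph{Effective Hilbert irreducibility}, Inform. and Control
\textbf{66} (1985), 123--137.

\bibitem{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press,
1986.

\bibitem{Neu}
J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem{Par10}
E.~Paran, \emph{Galois theory over complete local domains}, Math. Ann.
\textbf{348} (2010), 395--413.

\bibitem{Par12}
E.~Paran, \emph{Hilbertianity of fields of power series}, J. Inst. Math.
Jussieu \textbf{11} (2012), 351--361.

\bibitem{Pop96}
F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math.
\textbf{144} (1996), 1--34.

\bibitem{Pop10}
F.~Pop, \emph{Henselian implies large}, Ann. of Math. \textbf{172} (2010),
2183--2195.

\bibitem{Wei}
R.~Weissauer, \emph{Der Hilbertsche Irreduzibilit\"atssatz}, J. Reine
Angew. Math. \textbf{334} (1982), 203--220.

\end{thebibliography}

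\end{document}
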